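# Isoperimetry and the resolution of hyperbolic drawings of planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein proved that every straight-line hyperbolic drawing of an $n$-vertex maximal planar graph has vertex–edge resolution $O(1/\sqrt n)$, and asked which planar graphs can be drawn with constant resolution. We answer this question quantitatively. Let $\kappa\ge1$ be the least number such that every cycle of length $k$ in a plane graph encloses at most $\kappa k$ vertices. Then the best resolution lies between $\Omega(1/\kappa)$ and $O(1/\sqrt\kappa)$, and both bounds are optimal. The lower bound does not depend on the number of vertices, the degrees or the face lengths, and it also holds for distances between disjoint edges. We further show that the best resolution of the $n\times n$ grid is $\Theta(\log n/n)$.

## 1. Introduction

A *plane graph* is a finite simple graph with a fixed planar embedding, including its outer face. A *drawing* realizes this embedding in the hyperbolic plane, of curvature $-1$, with geodesic edges. A *feature* is a vertex or a closed edge. Two features are *disjoint* if they share no vertex. Define:

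- $\rho(G)$, the supremum of all $\varepsilon\le1$ such that some drawing keeps every vertex at distance at least $\varepsilon$ from every feature disjoint from it;
- $\rho^*(G)$, the supremum of all $\varepsilon\le1$ such that some drawing keeps every two disjoint features at distance at least $\varepsilon$.

For connected graphs with at least three vertices, $\rho$ is the best vertex–edge resolution, capped at 1. The parameter $\rho^*\le\rho$ also accounts for edge–edge resolution.

### Previous results

The best bounds I know of are those of Eppstein [4].

- Every $n$-vertex maximal planar graph has $\rho=O(1/\sqrt n)$, and this is attained. The same upper bound holds for $K_{1,1,n-2}$.
- The nested triangles graph has $\rho=O(1/n)$.
- Every $n$-vertex planar graph has $\rho=\Omega(1/n)$, by shrinking a Euclidean grid drawing. The required grid drawings, with constant vertex–edge resolution, were announced by Chrobak, Goodrich and Tamassia [3] and constructed by Bekos et al. [1].
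- The $n\times n$ grid has $\rho=O(1/\sqrt n)$. Shrinking its usual drawing gives $\Omega(1/n)$.

Eppstein notes that trees, outerplanar graphs and subgraphs of a fixed hyperbolic tessellation have constant resolution. He asks which planar graphs do, and whether edge–edge resolution behaves differently from vertex–edge resolution. In related work, Bläsius et al. [2] bound the outerplanarity of Delaunay complexes of well-separated hyperbolic point sets.

### New results

For a cycle $Z$, let $\operatorname{int}(Z)$ be the number of vertices strictly inside it. Put
$$\kappa(G)=\max\Bigl(1,\ \max_Z\frac{\operatorname{int}(Z)}{|Z|}\Bigr).$$

**Theorem 1.** There is an absolute constant $c>0$ such that every plane graph $G$ satisfies
$$\frac{c}{\kappa(G)}\ \le\ \rho^*(G)\ \le\ \rho(G)\ \le\ \frac{2}{\sqrt{\kappa(G)}}.$$

We always have $\kappa\le n$, and maximal planar graphs have $\kappa=\Theta(n)$. So Theorem 1 contains both Eppstein's $O(1/\sqrt n)$ theorem and the general $\Omega(1/n)$ bound. His examples show that neither side can be improved, as a function of $\kappa$, by more than a constant factor. The upper bound is a short extension of his area argument. The main contribution is the lower bound.

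**Corollary.**

1. A family of plane graphs has drawings with vertex–edge resolution bounded below if and only if $\kappa$ is bounded on the family. For abstract planar graphs, minimize $\kappa$ over embeddings.
2. We have $\rho^*\ge c\rho^2/4$. In particular, constant vertex–edge resolution can always be achieved together with constant edge–edge resolution.
3. If $G$ has girth at least $g\ge3$, all vertices off the outer face have degree at least $d$, and $(d-2)(g-2)>4$, then $\rho^*(G)=\Omega(1)$.

Parts 1 and 2 are immediate. For part 3 it suffices to consider $(d,g)=(7,3),(5,4),(4,5),(3,7)$. If $s=\operatorname{int}(Z)$, Euler's formula gives $ds/2\le\frac g{g-2}(s+|Z|)$, so $\kappa\le14$.

**Theorem 2.** The best resolution of the $n\times n$ grid, over all embeddings, is $\Theta(\log n/n)$. This holds for both $\rho$ and $\rho^*$.

### Method

We extend $G$ to a triangulation and partition it into connected clusters of size $O(\kappa)$ whose contraction has bounded isoperimetric constant (Sections 3 and 4). Circle packing draws the contraction with constant resolution (Section 5). We then expand each cluster inside a small disk, losing a factor linear in its size (Sections 6 and 7).

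Several ideas are borrowed. Lemma 3 adapts the fundamental-cycle separators of Lipton and Tarjan [7], with flux in place of length. Lemma 6 uses the random-circle argument of Miller, Teng, Thurston and Vavasis [8]. Circle packings were used for hyperbolic drawing by Mohar [9]. Lemma 7 combines canonical orderings [5] with Schnyder's three-coordinate condition [10].

## 2. Preliminaries and the upper bound

A *triangulated disk* is a 2-connected plane graph whose bounded faces, called its *triangles*, have length three. Vertices on its outer cycle are *outer*, and the others are *inner*. Write $N(S)$ for the set of neighbors of $S$ outside $S$.

**Fact A.** In a triangulated disk, every nonempty set $S$ of inner vertices has $|N(S)|\ge3$.

Indeed, the boundary of the union of the triangles meeting $S$ contains a cycle, and the vertices of that cycle lie in $N(S)$.

In the Klein model geodesics are straight, and a point at hyperbolic distance $R$ from the origin has norm $\tanh R$. Hyperbolic distance is at least Euclidean distance. Within distance $R$ of the origin it is at most $\cosh^2R$ times Euclidean distance.

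We also use convexity of hyperbolic distance: if corresponding ends of two segments are within $\eta$ of each other, then each segment lies within $\eta$ of the other.

**Proof of the upper bound in Theorem 1.** Take a drawing as in the definition of $\rho$, with parameter $\varepsilon\le1$. A cycle $Z$ bounds a polygon that can be cut into at most $|Z|-2$ triangles, so its area is at most $\pi|Z|$. The open disks of radius $\varepsilon/2$ around the enclosed vertices are disjoint and lie in this polygon. Each has area at least $\pi\varepsilon^2/4$. Hence $\kappa\le4/\varepsilon^2$. ∎

## 3. Fluxes

Let $K\ge1$. A *$K$-flux* on a triangulated disk is a real function on directed edges such that $f(vu)=-f(uv)$, $|f|\le K$, and $f$ sums to 1 counterclockwise around each triangle. Write $f(P)$ for the sum along a walk $P$. For a counterclockwise cycle $Z$, the value $f(Z)$ is the number of triangles inside $Z$.

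**Lemma 1.** Every plane graph $G$ with at least three vertices is a plane subgraph of a triangulated disk that has a $40\kappa(G)$-flux.

*Proof.* Make $G$ connected by adding bridges, which creates no cycles. Let $L(F)\ge3$ be the length of the boundary walk of a face $F$.

Let $\mathcal F$ be a set of bounded faces, and suppose $b$ edges have a face of $\mathcal F$ on exactly one side. These edges decompose into edge-disjoint cycles, and each face of $\mathcal F$ lies inside one of them. So at most $2\kappa b$ vertices, and hence at most $6\kappa b$ edges, are incident with $\mathcal F$. This gives $\sum_{F\in\mathcal F}L(F)\le12\kappa b$.

By the max-flow min-cut theorem, the dual graph has a flow, with edge capacities $36\kappa$, in which each bounded face $F$ sends $3L(F)-2$ units to the outer face. Let $f(uv)$ be the net flow across $uv$ from left to right.

For each directed edge $uv$, add a vertex $m_{uv}$ in the face on its left and join it to $u$ and $v$. For consecutive edges $uv,vw$ of a facial walk, join $m_{uv}$ to $m_{vw}$. Set
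$$f(v\,m_{uv})=0,\qquad f(m_{uv}\,u)=1-f(uv),\qquad f(m_{uv}\,m_{vw})=f(vw)-2.$$
Every new triangle has sum 1. Each old face now contains a simple cycle of new vertices. The one in the outer face becomes the outer cycle.

Along each other such cycle, the values $y=f-1$ sum to $-2$ and satisfy $|y|\le36\kappa+3$. Triangulate it by repeatedly cutting off an ear, replacing consecutive sides with values $y,y'$ by a diagonal with value $y+y'$. Choose $y\ge0>y'$ if possible. Otherwise all values are negative, and $y+y'\ge-2$. In both cases the bound on $|y|$ is preserved. Every ear, and the final triangle, has $f$-sum 1. ∎

From now on $T$ is a triangulated disk with a $K$-flux. It suffices to prove $\rho^*(T)=\Omega(1/K)$. All implied constants are absolute.

Choose a $K$-flux $f$ minimizing $\sum f^2$. If $U$ is a nonempty set of inner vertices, the values of $f$ on the edges leaving $U$ are neither all positive nor all negative. Otherwise we could shift them all toward zero by a common small amount, which preserves every triangle sum.

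**Lemma 2.** Every vertex $v$ has a simple path to an outer vertex such that $|f(P)|\le2K$ for all its subpaths $P$.

*Proof.* For a tree containing $v$, let $\psi(y)$ be the sum of $f$ along the tree path from $v$ to $y$. Take a maximal tree $Y$ with $|\psi|\le K$. It suffices to show that $Y$ contains an outer vertex. Suppose it does not.

Let $O$ be the component of $T-Y$ containing the outer cycle. Its complement $U$ is connected, so the edges from $U$ to $O$ form a single cycle of the dual graph. Each has the form $yo$ with $y\in Y$. Put $\Psi(yo)=\psi(y)+f(yo)$. By maximality $|\Psi(yo)|>K$, so $f(yo)$ has the sign of $\Psi(yo)$.

The successor of $yo$ on the dual cycle is the other cut edge of the triangle to the left of $yo$. There are two cases.

- The successor is $yo'$. Then $\Psi(yo')\le\Psi(yo)+2K$.
- The successor is $y'o$. Let $Z$ be the cycle $y,o,y'$ closed by the tree path. The triangle fills the left angle of $Z$ at $o$. Since $o$ can be joined to the outer face avoiding $Y$, the exterior of $Z$ is on its right. So $Z$ is counterclockwise, and $\Psi(yo)-\Psi(y'o)=f(Z)>0$.

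Thus a value below $-K$ is never followed by one above $K$. All values of $f$ on edges leaving $U$ therefore have the same sign, a contradiction. ∎

## 4. Coarsening

Consider a 2-connected subgraph $\Sigma\subseteq T$ containing the outer cycle. Its closed bounded faces are *cells*. Its *corners* are the outer vertices and the vertices of degree at least three in $\Sigma$. The corners divide $\Sigma$ into paths called *segments*. A *boundary segment* of a set $\mathcal C$ of cells has a cell of $\mathcal C$ on exactly one side.

**Lemma 3.** One can choose $\Sigma$ so that every cell has at most $39K$ triangles and at most 39 corners, and every set $\mathcal C$ of cells has at least $|\mathcal C|/7$ boundary segments.

*Proof.* Give a cell with $A$ triangles and $m$ corners the weight $w=A+Km$. Start with the outer cycle.

*Splitting a cell.* We claim that a cell $F$ of weight $w>39K$ can be split into two cells of weight at least $8K$, by a path all of whose subpaths have $|f|\le5K$.

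Define $\varphi$ on the vertices of $\partial F$, with values in $\mathbb R/w\mathbb Z$, as follows. Along a counterclockwise edge $uv$ it increases by $f(uv)$, and by a further $K$ if $v$ is a corner. These increments sum to $w$, and each has absolute value at most $2K<w/3$.

For each vertex $v$ of $F$, let $P_v$ be its path from Lemma 2, stopped on first reaching $\partial F$. Let $\varphi(v)$ be the value at the end of $P_v$.

Some edge $uv$ of $F$ has $\varphi(u)$ and $\varphi(v)$ at circular distance at least $w/3$. Otherwise, lift the difference along every edge to $(-w/3,w/3)$. The lifts sum to zero around every triangle, but to $w$ around $\partial F$, which is impossible.

This edge is not on $\partial F$, and the ends $x,y$ of $P_u,P_v$ are distinct. If the two paths are disjoint, join them by $uv$. Otherwise follow $P_u$ backward from $x$ until it first meets $P_v$, and continue to $y$. Either way we get a simple path $P$ from $x$ to $y$ across $F$, whose subpaths have $|f|\le5K$.

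Let $w_1$ be the number of triangles between $P$ and the counterclockwise boundary arc $(x,y]$, plus $K$ times the number of old corners on that arc. Then $0\le w_1\le w$ and
$$\varphi(y)-\varphi(x)\equiv w_1+f(P)\pmod w.$$
So $w_1$ and $w-w_1$ are both at least $w/3-5K>8K$. They are lower bounds for the two new weights, which proves the claim.

Split until all weights are at most $39K$. A split never decreases the weight of another cell. So either there is just one cell, and the lemma is clear, or all final weights are at least $8K$. Every segment is an outer edge or a subpath of one splitting path, and so has $|f|\le5K$.

*Counting.* Let $\mathcal C$ have $b$ boundary segments. Summing $f$ over them gives $\sum_{\mathcal C}A\le5Kb$.

The corners and segments of the cells of $\mathcal C$ form a plane multigraph, with $V$ vertices and $E$ edges, say. It has at most $|\mathcal C|+b$ faces, so $E\le V+|\mathcal C|+b$. All its degrees are at least two. A corner on no boundary segment has degree at least three. Hence $2E\ge3V-2b$.

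It follows that $E\le3|\mathcal C|+5b$, and so $\sum_{\mathcal C}m=2E-b\le6|\mathcal C|+9b$. Therefore
$$8K|\mathcal C|\le\sum_{\mathcal C}w\le6K|\mathcal C|+14Kb.\qquad∎$$

A *clustering* partitions $V(T)$ into connected sets, called clusters, with every outer vertex a singleton. The other clusters are *inner*. Two clusters are neighbors if an edge joins them.

A clustering is *proper* if every nonempty set $\mathcal S$ of inner clusters has $|N(\mathcal S)|\ge3$. A vertex set $Y$ is *closed* if, for every vertex $p$, each component of $T-Y-p$ contains an outer vertex. Singletons are closed by Fact A.

**Lemma 4.** There are absolute constants $C_1,C_2,\Delta$ such that $T$ has a proper clustering with the following properties.

1. Every set $\mathcal S$ of inner clusters has $|\mathcal S|\le C_1|N(\mathcal S)|$.
2. Every nonsingleton cluster has at most $\Delta$ neighbors and at most $C_2K$ vertices.
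3. Every cluster is closed.

*Proof.* **Step 1: an initial clustering.** Take $\Sigma$ from Lemma 3. Make each corner a singleton, and make the interior vertices of each segment, if there are any, a cluster. Add each component of $T-V(\Sigma)$ to an adjacent segment cluster if one exists. Otherwise make the component a cluster of its own.

A component of the last kind is adjacent to at least three corners of its cell, by Fact A. By planarity no three such components are adjacent to the same three corners. So every cell meets $O(1)$ clusters. A cluster other than a corner meets at most two cells, so it has at most $\Delta=O(1)$ neighbors.

We claim that every set $\mathcal S$ of inner clusters satisfies
$$\sum_{X\in\mathcal S}\Bigl(1+\frac{|X|}K\Bigr)\le C_1|N(\mathcal S)|.\tag{1}$$
Let $U=\bigcup\mathcal S$ and $k=|N(\mathcal S)|$, and let $\mathcal C$ be the set of cells meeting $U$. The left side of (1) is $O(|\mathcal C|)$.

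A boundary segment of $\mathcal C$ contains no vertex of $U$. In a cell of $\mathcal C$ with such a segment, enter through the segment and walk from triangle to triangle until first reaching a triangle that meets $U$. Both ends of the last edge crossed lie in clusters of $N(\mathcal S)$.

At most $2k$ cells meet a noncorner cluster of $N(\mathcal S)$. At most $3k$ edges join two corners of $N(\mathcal S)$, and these lie in at most $6k$ cells. So at most $8k$ cells of $\mathcal C$ have a boundary segment. Lemma 3 gives $|\mathcal C|\le7\cdot39\cdot8k$, proving (1).

**Step 2: making it proper.** Suppose a nonempty connected set $\mathcal S$ of inner clusters has at most two neighbors. By Fact A one of them, $Y$, is not a singleton. Merge $\mathcal S$ into $Y$. No cluster's number of neighbors increases.

Inequality (1) persists. For a new set of clusters containing a neighbor of $\mathcal S$, apply the old inequality to the corresponding old clusters together with $\mathcal S$. Other sets are unaffected.

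Repeat until the clustering is proper. By (1), every nonsingleton now has at most $C_1\Delta K$ vertices.

**Step 3: closing the clusters.** Suppose $Y$ is not closed, and let $S$ be a component of $T-Y-p$ with no outer vertex. A cluster that meets $S$ and does not contain $p$ lies wholly in $S$. All such clusters together would have at most two neighbors, so there are none. Thus $S\subseteq X\setminus\{p\}$, where $X\ne Y$ is the cluster of $p$.

The set $S$ is adjacent to $p$ because $X$ is connected, and to $Y$ by Fact A. Move $S$ from $X$ to $Y$. Both clusters remain connected, and the neighbor relation between clusters is unchanged.

If $X$ was closed, then so is $X\setminus S$. Indeed, let $R$ be a component of $T-(X\setminus S)-q$ with no outer vertex. Since $X$ is closed, $R\subseteq S$. Then $N(R)\subseteq\{p,q\}$, contradicting Fact A.

The neighbor graph is planar, so it has a proper coloring with six colors. Treat the colors in turn, enlarging each cluster of the current color by these moves until it is closed. Clusters treated earlier remain closed, and singletons never change. In one round a cluster gains vertices only from its neighbors, which do not grow in that round. So the maximum size increases by a factor of at most $(\Delta+1)^6$ in total. ∎

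For $d\ge3$, a *patch* with *ports* $a_1,\dots,a_d$ is a triangulated disk with at least one inner vertex whose counterclockwise outer cycle $a_1\dots a_d$ has no chords.

**Lemma 5.** For the clustering of Lemma 4:

1. The neighbor graph $H$ is a triangulated disk with the same outer cycle as $T$. Its triangles correspond, with orientation, to the triangles of $T$ that meet three clusters.
2. Let $X$ be a nonsingleton cluster with neighbors $Y_1,\dots,Y_d$ in counterclockwise order. There is a patch $B_X$ with inner vertex set $X$ and ports $Y_1,\dots,Y_d$ that contains, with the same orientation, every triangle of $T$ with at least two vertices in $X$. Here a vertex outside $X$ is replaced by its cluster.

*Proof.* Part 1 holds for every proper clustering. A cycle within one cluster encloses no vertex of another cluster, by properness. So the complex spanned by each cluster is contractible, and we shrink it to a point. Triangles meeting exactly two clusters become digons. By properness, two parallel edges enclose no vertex, so they enclose only digons. Collapsing the digons gives $H$.

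For part 2, split $X$ into singletons. The refined clustering is still proper. Indeed, a separator consisting of one cluster and one vertex is excluded by closedness. A separator consisting of two old clusters other than $X$ leaves $X$ connected, and so would have been a separator before.

Apply part 1 to the refined clustering. Shrinking $X$ in the resulting disk gives $H$. So the cycle $Y_1\dots Y_d$ encloses exactly the vertices of $X$ and has no chord inside it. The part it bounds is $B_X$. ∎

## 5. Drawing the contraction

**Lemma 6.** There is an absolute $r_0>0$ such that $H$ is the contact graph of hyperbolic disks $D_X$ with disjoint interiors and radii $r_X\ge r_0$. Joining their centers $c_X$ by geodesics gives a drawing of $H$.

*Proof.* The Koebe–Andreev–Thurston theorem states that every simple triangulation of the sphere is the contact graph of a circle packing. Apply it to $H$ with an extra vertex joined to all outer vertices. This gives a packing of $H$ in the Poincaré disk in which exactly the outer disks touch the unit circle.

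Let $M$ be the largest number of packing disks that meet a hyperbolic ball of radius 1. Move such a ball to the origin, where it has Euclidean radius $\tanh\frac12<\frac12$. The set $|z|\le3/4$ is covered by $O(1)$ unit balls, so it meets $O(M)$ disks. Their Euclidean radii satisfy $\sum s_i^2\le1$.

For $t$ uniform in $[1/2,3/4]$, the circle $|z|=t$ meets at most $8\sum s_i=O(\sqrt M)$ disks on average. Fix a $t$ for which it meets $k=O(\sqrt M)$ disks. The disks strictly inside it are inner, and their other neighbors meet it. Lemma 4(1) gives $M\le(C_1+1)k$. So $M\le M_0$ for an absolute integer $M_0$.

We use an elementary fact:

> $(*)$ Three Euclidean disks with disjoint interiors and radii at least $R$ cannot all meet a disk of radius $R/50$.

Otherwise, shrink them to radius $R$ so that they still meet the small disk. Their centers are pairwise at least $2R$ apart and lie in a disk of radius $1.02R$, which is impossible.

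Now center an inner disk $D$ at the origin, and put $\Lambda=100M_0$. One of the intervals $(\Lambda^{-j-1},\Lambda^{-j}]$, for $1\le j\le M_0+1$, contains the Euclidean radius of no disk meeting the unit ball. Call it $(s,\Lambda s]$.

Suppose $D$ has Euclidean radius at most $s$. Take its component among the disks of radius at most $s$ that meet the unit ball. This component lies in $|z|\le2M_0s$. By Fact A it has three neighbors. They meet the unit ball, so their radii exceed $\Lambda s$, contradicting $(*)$. Hence all inner radii are bounded below.

Finally, shrink the packing by a Euclidean factor sufficiently close to 1. The outer disks become large hyperbolic disks, and the inner radii barely change. The segment between the centers of two tangent disks consists of two radii, so these segments form a drawing of $H$. ∎

This drawing has the following properties, for absolute constants $0<\delta\le r_0$, $R_0$ and $\theta>0$.

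**(P1)** *The disk $D_X$ is at distance at least $\delta$ from every feature of $H$ not containing $X$.*

For vertices this is clear. If a point of an edge $YY'$ is within $\delta$ of $D_X$, then it is within $\delta$ of the boundary of its own disk, and hence of the tangency point of $D_Y$ and $D_{Y'}$. So three disks meet the $2\delta$-ball around that point. Center the Poincaré model there. Their Euclidean radii are bounded below in terms of $r_0$, which contradicts $(*)$ for small $\delta$.

**(P2)** *No line passes within $\delta/3$ of all three vertices of a triangle of $H$.*

Otherwise, by convexity, one vertex would be within $2\delta/3$ of the opposite edge, contradicting (P1).

**(P3)** *If $X$ is a nonsingleton, then $r_X\le R_0$ and all triangle angles at $c_X$ lie in $[\theta,\pi)$.*

For mutually tangent disks of radii $r,s,t$, the half-angle formula gives the angle $\alpha$ at the first center:
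$$\sin^2\frac\alpha2=\frac{\sinh s}{\sinh(r+s)}\cdot\frac{\sinh t}{\sinh(r+t)}.$$
Each factor is at most $e^{-r}$. Some angle at $c_X$ is at least $2\pi/\Delta$, so $r_X\le R_0$. Each factor is then at least $\sinh r_0/\sinh(R_0+r_0)$.

## 6. Drawing one cluster

This section is Euclidean. The *width* of a triangle is its smallest altitude. It equals the least distance from a vertex to the opposite side.

**Lemma 7.** Let $U$ be a triangulated disk with counterclockwise outer cycle $w_0,\dots,w_m,a$, where the path $W=w_0\dots w_m$ is induced. There are numbers $\omega(e)\ge1$ for $e\in W$, summing to the number of triangles of $U$, with the following property.

Put $s=x-y$ and $t=x+y$. Suppose $W$ is placed so that both $s$ and $t$ increase by at least $\omega(e)$ along each edge $e$. Then the inner vertices can be placed so that:

1. their $s$-values and $t$-values lie between those of $w_0$ and $w_m$;
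2. every triangle avoiding $a$ is positively oriented and has width at least $1/2$;
3. for every counterclockwise triangle $pp'a$, both $s$ and $t$ increase by at least 1 from $p$ to $p'$.

*Proof.* Induct on the number of inner vertices. If there are none, all triangles have the form $w_lw_{l+1}a$, and we take $\omega=1$.

Otherwise some edge of $W$ forms a triangle with an inner vertex. Among inner vertices $v$ with at least two neighbors on $W$, with first and last such neighbors $w_i$ and $w_j$, choose one for which the region bounded by $v\,w_i\dots w_j$ is minimal. For $i\le l<j$, the triangle on $w_lw_{l+1}$ has apex $v$. Indeed, its apex is not on $W$, and an apex strictly inside the region would contradict minimality.

Remove these $j-i$ triangles, replacing $w_i\dots w_j$ by $w_ivw_j$. The new path is induced in the new disk. Let $\omega'$ be given by induction, and write $\ell=\omega'(w_iv)$ and $r=\omega'(vw_j)$.

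Keep $\omega'$ on the unchanged edges. Give each replaced edge the value 1, then add $\ell$ to the first and $r$ to the last. These two edges may coincide. The total increases by $j-i$, as required.

Given a placement of $W$, define $v$ by
$$s(v)=s(w_i)+\ell,\qquad t(v)=t(w_j)-r.$$
The choice of $\omega$ gives
$$s(v)\le s(w_{i+1})-1,\qquad t(v)\ge t(w_{j-1})+1,$$
$$t(v)-t(w_i)\ge\ell+1,\qquad s(w_j)-s(v)\ge r+1.$$
So the new path satisfies the induction hypothesis. It remains to check the removed triangles.

In the triangle $w_lw_{l+1}v$, these inequalities show that $w_l$ has the smallest $t$, $w_{l+1}$ has the largest $s$, and $v$ has the largest $t-s$. Each holds with a margin of at least 1. All three functions are 2-Lipschitz, so the width is at least $1/2$.

For the orientation, write $w_{l+1}-w_l=(A,B)$ and $v-w_l=(C,E)$ in the positively oriented coordinates $(s,t)$. Then $A,B,E>0$, $C<A$, and $E-C>\max(0,B-A)$. If $C\le0$, then $AE-BC>0$. If $C>0$, then $AE-BC=A(E-C)-C(B-A)>0$. ∎

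**Lemma 8.** Let $B$ be a patch with ports $a_1,\dots,a_d$ and $\nu$ inner vertices. Let $n_1,\dots,n_d$ be unit vectors in counterclockwise cyclic order, with consecutive angles in $[\theta,\pi)$. Put $\gamma=\theta/8$. The inner vertices can be placed in a set of diameter at most $8(\nu-1)/\sin\gamma$ so that:

1. every triangle with three inner vertices is positively oriented and has width at least 1;
2. for every counterclockwise triangle $pp'a_i$ with $p,p'$ inner, $\det(p'-p,n)\ge1$ for all unit vectors $n$ within angle $\gamma$ of $n_i$.

*Proof.* Since $d\le2\pi/\theta$, some line $L$ through the origin makes an angle of at least $\theta/4$ with every $n_i$. Let $I_i$ be the arc of directions within $\gamma$ of $n_i$. These arcs are in cyclic order, pairwise at least $2\gamma$ apart, and at least $\gamma$ from $L$. Both sides of $L$ contain an arc.

We prove the lemma for any arcs with these properties, requiring (2) for all $n\in I_i$, by induction on $d$. We allow $d=2$, in which case the outer cycle of the patch consists of two parallel edges and there are no other parallel edges.

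*Two ports $a,b$.* If $\nu=1$ there is nothing to prove. Otherwise, deleting one outer edge leaves a maximal planar graph on at least four vertices, which is 3-connected. So the inner vertices induce a connected graph, and the two triangles on the outer edges have different apexes. Join these apexes by a shortest path $W$ through inner vertices.

The remaining $2\nu-2$ triangles form two disks, bounded by $W$ with $a$ and by $W$ with $b$. Lemma 7 applies to both.

Rotate so that $L$ is the $x$-axis and the arc of $a$ lies above it. Lay $W$ along the axis, with the disk of $a$ on the upper side. Give each edge of $W$ a length equal to the sum of its two $\omega$-values. Apply Lemma 7 to the upper disk, and its rotation by $\pi$ to the lower disk. The placement has diameter at most $2(\nu-1)$.

For a counterclockwise triangle $pp'a$ of the upper disk, the vector $p'-p=(\xi,\zeta)$ satisfies $\xi\ge1+|\zeta|$. Multiply all $y$-coordinates by $\lambda=\frac12\sin\gamma$. Widths remain at least $\lambda/2$. For $n$ in the arc of $a$,
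$$\det\bigl((\xi,\lambda\zeta),n\bigr)\ge\xi\sin\gamma-\lambda|\zeta|\ge\lambda.$$
The same holds for $b$. Scaling by $2/\lambda$ finishes this case.

*At least three ports.* Choose two arcs $I_i,I_{i+1}$ that are consecutive on one side of $L$. The 3-cycles $a_ia_{i+1}p$ with $p$ inner are nested, and there is at least one. Take the outermost, and form two patches.

- $B'$ consists of this 3-cycle and its interior, with a second edge $a_ia_{i+1}$ drawn around $p$. It has two ports. The line bisecting the gap between $I_i$ and $I_{i+1}$ separates these arcs with margin $\gamma$.
- $B''$ is obtained from $B$ by deleting the interior of the 3-cycle, contracting $a_ia_{i+1}$, and identifying the two edges to $p$. By the choice of $p$, it is a patch with $d-1$ ports. Give the merged port the smallest arc containing $I_i\cup I_{i+1}$.

Place both patches by induction, and translate so that they agree at $p$, their only common inner vertex. Every triangle of $B$ with at least two inner vertices occurs in one of them. Their numbers of inner vertices satisfy $(\nu'-1)+(\nu''-1)=\nu-1$, so the diameter bounds add correctly. ∎

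## 7. Proof of the lower bound in Theorem 1

Fix a sufficiently small absolute constant $\eta\le\min(\delta/6,1/10)$. Start from the drawing of $H$, and place each singleton $X$ at $c_X$.

For a nonsingleton $X$, use the Klein model centered at $c_X$, which we call the *chart of $X$*. It preserves angles at the origin. By (P3), Lemma 8 applies to $B_X$, with $n_i$ the direction of $c_{Y_i}$. Scale the resulting placement by $\mu/K$, where $\mu>0$ is a small absolute constant. Since $|X|\le C_2K$, we can translate it to lie within hyperbolic distance $\eta$ of $c_X$.

Draw all edges of $T$ as geodesics. Every feature of $T$ lies within $\eta$ of the corresponding feature of $H$.

**Claim.** Every triangle of $T$ is positively oriented, and each of its vertices is at hyperbolic distance $\Omega(1/K)$ from the line through the other two.

There are three cases.

- *The triangle meets three clusters.* By (P2), it stays nondegenerate as its vertices move from the centers to their final positions. Also by (P2), the three distances are at least $\delta/6$.
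- *The triangle lies in one cluster.* Use Lemma 8(1), and the fact that hyperbolic distance is at least Euclidean distance.
- *The triangle is $pp'q$, counterclockwise, with $p,p'\in X$ and $q\in Y_i$.* In the chart of $X$ we have $|p|\le\eta$, $|q-c_{Y_i}|\le\eta$ and $|c_{Y_i}|\ge\tanh2r_0$. For small $\eta$, the vector $q-p$ has length $\Omega(1)$ and direction within $\gamma$ of $n_i$. Lemma 8(2) gives $\det(p'-p,q-p)=\Omega(1/K)$, with positive sign. All sides have Euclidean length at most 2, so the width is $\Omega(1/K)$.

This proves the claim.

The outer cycle is drawn as in $H$, so it is a simple polygon. A piecewise affine map of a triangulated disk that preserves the orientation of every triangle and is injective on the boundary is an embedding (see, for example, [6]). Applying this in any Klein chart shows that we have a drawing of $T$.

Now let $e,e'$ be disjoint features, and let $z$ be a point of $e$. Each edge $XY$ of $H$ lies in $D_X\cup D_Y$. So $z$ is within $\eta$ of $D_X$ for some cluster $X$ containing a vertex of $e$.

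*Case 1: $X$ is a singleton.* The feature of $H$ corresponding to $e'$ does not contain $X$. By (P1), the distance from $z$ to $e'$ is at least $\delta-2\eta$.

*Case 2: $X$ is not a singleton.* Work in the chart of $X$. For $p\in X$, let $h_p$ be 1 at $p$, zero at all other vertices, affine on each triangle, and zero outside the drawing. It is continuous because $p$ is inner.

On a triangle at $p$, the norm of the gradient of $h_p$ is the reciprocal of the Euclidean distance from $p$ to the opposite line. The two metrics are comparable near the origin, where $p$ lies. So by the claim, $h_p$ is $O(K)$-Lipschitz in the Euclidean metric.

We show that $h_p(z)=\Omega(1)$ for some vertex $p\in X$ of $e$. If all vertices of $e$ are in $X$, one of them has $h_p(z)\ge1/2$. Otherwise $e=pq$ with $p\in X$ and $q\notin X$. Then
$$h_p(z)=\frac{|z-q|}{|p-q|}\ge\frac{\tanh(r_X+r_0-\eta)-\tanh(r_X+\eta)}2=\Omega(1),$$
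because $r_X\le R_0$.

Since $h_p$ vanishes on $e'$, the Euclidean distance from $z$ to $e'$ is $\Omega(1/K)$. So is the hyperbolic distance.

Thus $\rho^*(T)=\Omega(1/K)$. Lemma 1 now gives $\rho^*(G)=\Omega(1/\kappa(G))$, graphs with fewer than three vertices being trivial. ∎

## 8. Grids

**Lemma 9.** Suppose a drawing has vertex–edge resolution at least $\varepsilon$, where $\varepsilon\le1$. Let $Z_1,\dots,Z_m$, with $m\ge2$, be vertex-disjoint cycles, each inside the next. Then, for an absolute $c_0>0$,
$$\varepsilon^2(1+c_0\varepsilon)^{m-2}\le|Z_m|.$$

*Proof.* Let $Q_i$ be the convex hull of $Z_i$. The $\varepsilon$-disk around each vertex of $Z_i$ lies inside $Z_{i+1}$, and hence in $Q_{i+1}$.

On a side of $Q_i$ of length $\ell$, erect outward perpendiculars of length $\varepsilon$ at both ends. The Saccheri quadrilateral they span lies in $Q_{i+1}$ by convexity. Its area is
$$2\arctan\bigl(\sinh\varepsilon\,\tanh(\ell/2)\bigr)=\Omega\bigl(\varepsilon\min(\ell,\pi)\bigr).$$
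The interiors of these quadrilaterals lie outside $Q_i$. They are pairwise disjoint, because nearest-point projection to $Q_i$ sends each into the interior of its own side.

A hyperbolic triangle with a side of length $\ell$ has area at most $\min(\ell,\pi)$. Indeed, in polar coordinates at the opposite vertex its area is $\int(\cosh r-1)\,d\phi\le\int\sinh r\,d\phi\le\ell$. Coning $Q_i$ from an interior point gives $\operatorname{area}(Q_i)\le\sum\min(\ell,\pi)$, summed over its sides.

Hence $\operatorname{area}(Q_{i+1})\ge(1+c_0\varepsilon)\operatorname{area}(Q_i)$. The lemma follows because $\operatorname{area}(Q_2)\ge\pi\varepsilon^2$ and $\operatorname{area}(Q_m)\le\pi|Z_m|$. ∎

**Proof of Theorem 2.** *Upper bound.* For $n\ge3$ the grid is a subdivision of a 3-connected graph, so its embedding on the sphere is unique. Whichever face is outer, at least half of its $\lfloor n/2\rfloor$ concentric cycles are nested. Each has length at most $4n$. If $\varepsilon\ge1/n$, Lemma 9 gives $(1+c_0\varepsilon)^{n/4-3}\le4n^3$. So $\varepsilon=O(\log n/n)$.

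*Lower bound.* Let $\varepsilon=(\log n)/(4n)$. Draw the Euclidean grid with spacing $\varepsilon$, centered at the origin. It lies within radius $R=(\log n)/4$. Apply the exponential map of the hyperbolic plane, which in Klein coordinates is
$$\Phi(x)=\frac{\tanh|x|}{|x|}\,x.$$
This map does not decrease distances, so the images of disjoint features are at hyperbolic distance at least $\varepsilon$.

The second derivatives of $\Phi$ are bounded on $\mathbb R^2$. Replacing each curved edge by its chord therefore moves it by a Euclidean distance $O(\varepsilon^2)$. In the hyperbolic metric this is
$$O(\varepsilon^2\cosh^2R)=O(\varepsilon^2\sqrt n)=o(\varepsilon).$$
For large $n$ we obtain a crossing-free geodesic drawing in which disjoint features are at least $\varepsilon/2$ apart. ∎
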